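\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{\bf Two-dimensional symplectic leaves and Bondal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a projective Poisson manifold without holomorphic 2-forms, the Zariski closure of every two-dimensional symplectic leaf contains a curve of zeros. We deduce Bondal's conjecture for Fano manifolds of dimension at most seven, and for Poisson structures of rank at most four in any dimension.
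\end{abstract}

\tableofcontents

\section{Introduction}

A conjecture of A.~Bondal \cite{Bo} (see also \cite{Be}) predicts that Poisson structures on a Fano manifold $X$ degenerate much more than a dimension count suggests: if $2k<\dim X$, the locus where the rank is at most $2k$ should have a component of dimension at least $2k+1$. Polishchuk \cite{Po} proved this for the first locus on which the rank drops, which settles threefolds. Gualtieri and Pym \cite{GP} treated the second locus in even dimension, which settles fourfolds. The best result known to us is the case of fivefolds, due to Druel, Pereira, Pym and Touzet \cite{DPPT}. In dimension six a third locus appears, and the question is whether the structure must vanish along a curve. We show that, in every dimension, a single point of rank two forces such a curve (Theorem \ref{main}). This gives the conjecture in dimensions six and seven, and in rank at most four (Theorem \ref{bondal}). We do not prove it in general.

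Our argument has a parallel in Crainic's study of generalized complex structures \cite{Cr}. On a leaf, or on the symplectic groupoid, a degenerate bivector becomes a symplectic form. The tensors accompanying it then reduce to a second closed 2-form, and the pair has a quadratic invariant, its twist, which is controlled by a form on the original manifold. We take as second form the curvature of an ample line bundle. The quadratic term of the twist then extends across all degeneracy loci, and on a Fano manifold it vanishes cohomologically. On a two-dimensional leaf, however, it is essentially the volume form. The proof plays these two facts against each other.

Section 2 contains the statements, the bounds for the first two loci, and the reduction to a foliation with three properties (B1)--(B3). Section 3 shows that no such foliation exists. The main difficulty is that its leaves need not be algebraic, and that their closure may have arbitrary isolated singularities.

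Several ingredients come from elsewhere. The class of our twist is the one in Hitchin's deformation theory \cite{Hi}. The use of Bott's vanishing theorem goes back to \cite{Po}, and the modular vector field is used as in \cite{GP}. Our application of Stokes' theorem is close to the work of Esteves and Kleiman \cite{EK}. The division into algebraic and flat cases follows Druel \cite{Dr} and H\"oring--Peternell \cite{HP}; see also \cite{PT}. We quote \cite{DPPT} from memory and use nothing from it. As we recall, it also treats the second locus in odd dimension by an algebraic integrability criterion, so we claim no novelty for Subsection \ref{firsttwo}.

\section{Degeneracy loci}

\subsection{Degeneracy loci and partial connections}

Let $X$ be a connected complex projective manifold with a holomorphic Poisson structure $\sigma$. Put
\[ D_{2k}=\{x\in X:\ \mathrm{rank}\,\sigma_x\le 2k\}. \]
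The \textbf{rank} of $\sigma$ is the largest rank it attains. The dimension of an algebraic set is the largest dimension of a component.

\begin{theorem}\label{main}
Assume that $H^2(X,\cO_X)=0$. Then the Zariski closure of any two-dimensional symplectic leaf contains a curve on which $\sigma$ vanishes.
\end{theorem}

\begin{theorem}\label{bondal}
Let $X$ be Fano. Assume that $\dim X\le 7$, or that $\sigma$ has rank at most $4$. Then $\dim D_{2k}\ge 2k+1$ whenever $0\le 2k<\dim X$.
\end{theorem}

We fix some terminology. A subvariety is \textbf{Poisson} if the local Hamiltonian vector fields $X_f$ are tangent to it, that is, if it is a union of leaves. The components and the singular locus of a Poisson subvariety are Poisson, and so is the Zariski closure of a leaf. A local holomorphic volume form $\mu$ has a \textbf{modular vector field} $Z_\mu$, defined by $L_{X_f}\mu=Z_\mu(f)\mu$. It preserves $\sigma$, and
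\begin{equation}\label{modular}
Z_{g\mu}=Z_\mu-X_{\log g}.
\end{equation}

Let $F$ be a holomorphic subbundle of the tangent bundle of a complex manifold $V$. A line bundle $A$ has a \textbf{connection along $F$} if its Atiyah class $c_1(A)\in H^1(V,\Omega^1)$ maps to zero in $H^1(V,F^*)$. Equivalently, its transition functions satisfy $d\log g_{ij}|_F=\theta_i-\theta_j$ for local holomorphic sections $\theta_i$ of $F^*$. When $F$ is involutive, $\det(T_V/F)$ has such a connection, namely Bott's.

\begin{lemma}[Bott]\label{bott}
If $F$ has corank $q$ and $A$ has a connection along $F$, then $A^{q+1}\cdot C=0$ for every compact submanifold $C\subset V$ of dimension $q+1$.
\end{lemma}

\begin{proof}
The class $c_1(A)$ comes from $H^1(V,(T_V/F)^*)$, and $\Lambda^{q+1}(T_V/F)^*=0$.
\end{proof}

\subsection{The first two loci}\label{firsttwo}

Throughout this subsection $X$ is Fano.

\begin{proposition}\label{top}
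Let $\sigma$ have rank $2r>0$.
\begin{enumerate}
\item[(i)] One has $\dim D_{2r-2}\ge 2r-1$.
\item[(ii)] If $r\ge2$ and $\dim X\le 2r+1$, then $\dim D_{2r-4}\ge 2r-3$.
\end{enumerate}
\end{proposition}

Part (i) is due to \cite{Po}, and the even-dimensional case of (ii) to \cite{GP}. We include proofs, starting with a lemma.

\begin{lemma}\label{corank}
Let $Y\subset X$ be an irreducible Poisson subvariety to which the modular vector fields are tangent. Let $2r>0$ be the generic rank of $\sigma$ on $Y$, and assume $\dim Y\le 2r+1$. Then $\dim(Y\cap D_{2r-2})\ge 2r-1$.
\end{lemma}

\begin{proof}
Suppose not, and put $Y^0=Y\setminus D_{2r-2}$ and $q=\dim Y-2r$. A general complete intersection of dimension $q+1$ in $Y$ lies in $Y^0$.

If $q=0$, then $Y^0$ is smooth, since its singular locus is a union of leaves of dimension $2r$. Whenever $Y^0$ is smooth, let $F$ be the tangent bundle of its leaves, so that $\sigma$ identifies $F^*$ with $F$. If the modular fields are tangent to $F$, then (\ref{modular}) gives $K_X$ a connection along $F$, contrary to Lemma \ref{bott}. This settles $q=0$.

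Let $q=1$. Applying the case $q=0$ to the components of the singular locus, we find that $Y^0$ is smooth. By (\ref{modular}), the modular fields $Z_i$ define a section of the line bundle $T_{Y^0}/F$. We have just seen that this section is not identically zero. Its zero divisor is a union of leaves to which the $Z_i$ are tangent, so it is empty, again by the case $q=0$. Hence there is a holomorphic 1-form $\alpha$ on $Y^0$ with kernel $F$ and $\alpha(Z_i)=1$.

Let $\Omega_i$ be the 2-form with kernel $Z_i$ that restricts to the symplectic form on $F$. The difference $\Omega_i-\Omega_j$ is divisible by $\alpha$. Contracting it with $Z_i$ and using (\ref{modular}) gives
\[ \Omega_i-\Omega_j=\pm\,\alpha\wedge d\log g_{ij}, \]
where the $g_{ij}$ are the transition functions of $K_X$. So $\alpha\wedge c_1(K_X)=0$ in $H^1(Y^0,\Omega^2)$. But on a general complete intersection surface $S\subset Y^0$ we have $\alpha|_S\ne0$, and therefore $\int_S\alpha\wedge\bar\alpha\wedge c_1(K_X)\neq0$.
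\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Outside $D_{2r-2}$, the section $\sigma^r$ trivializes the determinant of the tangent bundle $F$ of the leaves. So $K_X^{-1}=\det(T_X/F)$ has a connection along $F$ there. If (i) failed, a complete intersection of dimension $\dim X-2r+1$ would avoid $D_{2r-2}$, contrary to Lemma \ref{bott}.

For (ii), suppose first that $\dim X=2r$. Let $Y$ be a component of the anticanonical divisor $D_{2r-2}$. Every local vector field preserving $\sigma$ is tangent to $Y$. Either $Y\subset D_{2r-4}$, or Lemma \ref{corank} applies with $r-1$ in place of $r$. In both cases we are done.

Now let $\dim X=2r+1$. The leaves define a foliation of codimension one. It is given by a section $\varpi$ of $\Omega^1\otimes N$, with $N$ a line bundle, whose zero set $S\subset D_{2r-2}$ has codimension at least two. Vector fields preserving $\sigma$ are tangent to $S$. If $S$ has a component of dimension $2r-1$, we conclude as before.

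Otherwise $S$ has codimension at least three. By Malgrange's theorem \cite{Ma}, $\varpi$ is then locally a unit times an exact form $dh_i$. The transition functions defined by $dh_i=g_{ij}\,dh_j$ satisfy $dg_{ij}\wedge dh_j=0$, so they are locally constant on the level sets of $h_j$. Thus a rational curve $C$ has $N\cdot C=0$ if $\varpi$ pulls back to zero on it, and $N\cdot C\ge2$ otherwise. By the cone theorem $N$ is nef, and by the base point free theorem it is semiample.

Lemma \ref{bott}, applied to a complete intersection surface avoiding $S$, shows that the fibration $X\to B$ defined by $N$ has $\dim B\le1$. Its general fibre $X_b$ is Fano, so it contains rational curves through a general point in a general direction. These have $N\cdot C=0$, so $\varpi$ restricts to zero on $X_b$. Hence $\dim B=1$, and $X_b$ is a Poisson submanifold of dimension and rank $2r$. The even-dimensional case applies to it.
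\end{proof}

\begin{proof}[Proof that Theorem \ref{main} implies Theorem \ref{bondal}]
Let $2r$ be the rank of $\sigma$. For $k\ge r$ we have $D_{2k}=X$. Under either hypothesis, Proposition \ref{top} covers all $k$ with $1\le k<r$, and also $k=0$ when $r=1$. It remains to treat $k=0$ when $r\ge2$, knowing that $\dim D_2\ge3$. If $D_2=D_0$ there is nothing to prove. Otherwise there is a two-dimensional leaf, and $H^2(X,\cO_X)=0$ by Kodaira vanishing.
\end{proof}

\subsection{The twist}

Let $\kappa$ be a closed $(1,1)$-form on a holomorphic Poisson manifold. On a leaf with symplectic form $\Omega$, the two closed forms $\Omega$ and $\kappa$ are related by the operator $a(V)=\sigma^\sharp(i_V\kappa)$. As for the Hitchin pairs of \cite{Cr}, we look at $a^*\Omega$. Up to sign, it is the restriction of a form that is smooth on the whole manifold.

\begin{definition}
The \textbf{twist} of $\kappa$ is the $(0,2)$-form
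\[ Q(\kappa)(V,W)=\sigma(i_V\kappa,i_W\kappa),\qquad V,W\in T^{0,1}. \]
\end{definition}

The twist is $\db$-closed, because $\sigma$ is holomorphic and $\db\kappa=0$. Its formation commutes with restriction to Poisson submanifolds.

\begin{lemma}
In complex dimension $n\ge2$, every $(2,0)$-form $\eta$ satisfies
\begin{equation}\label{twist}
n(n-1)\,\eta\wedge Q(\kappa)\wedge\kappa^{n-2}=-\langle\sigma,\eta\rangle\,\kappa^n .
\end{equation}
Suppose that $\sigma$ has constant rank two. Let $F$ be the tangent bundle of the leaves, and let $\Omega\in\Lambda^2F^*$ be normalized by $\langle\sigma,\Omega\rangle=1$. Then
\begin{equation}\label{volume}
\kappa^2|_F=-2\,\Omega\wedge Q(\kappa),
\end{equation}
where only the holomorphic arguments are restricted to $F$.
\end{lemma}

\begin{proof}
Write $\kappa=\sum\xi_k\wedge e_k$, with $\xi_k$ a $(1,0)$-coframe and $e_k$ of type $(0,1)$. Then $Q(\kappa)=\sum_{k<l}\sigma(\xi_k,\xi_l)\,e_k\wedge e_l$. For $\eta=\sum_{k<l}\eta_{kl}\,\xi_k\wedge\xi_l$ we obtain
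\[ \eta\wedge Q(\kappa)\wedge\kappa^{n-2}=-(n-2)!\sum_{k<l}\eta_{kl}\,\sigma(\xi_k,\xi_l)\prod_j(\xi_j\wedge e_j), \]
while $\kappa^n=n!\prod_j(\xi_j\wedge e_j)$. The same computation with a coframe of $F$ gives (\ref{volume}).
\end{proof}

\begin{proposition}\label{reduction}
If Theorem \ref{main} fails, there exist a normal irreducible projective variety $Y$, a finite set $\Sigma\subset Y$ and a very ample line bundle $L$ with the following properties.
\begin{enumerate}
\item[(B1)] The variety $Y^0=Y\setminus\Sigma$ is smooth and carries an algebraic Poisson structure $\sigma$ of constant rank two.
\item[(B2)] Every leaf of $\sigma$ is Zariski dense in $Y$.
\item[(B3)] The bundle $L$ has a Hermitian metric, with holomorphic frames of unit length near $\Sigma$, whose Chern form $\kappa$ satisfies $Q(\kappa)=\db\gamma$ for a $(0,1)$-form $\gamma$ with compact support in $Y^0$.
\end{enumerate}
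\end{proposition}

We call such a $Y$ a \textbf{test variety}. Its Chern form $\kappa$ has compact support in $Y^0$, and $\int\kappa^{\dim Y}>0$. If $Y_1^0\to Y^0$ is a connected finite \'etale cover, the normalization of $Y$ in the function field of $Y_1^0$ is again a test variety. Indeed, all the data pull back, after replacing $L$ by a power, and leaves map onto leaves. We call it a \textbf{cover} of $Y$.

\begin{proof}
Let $W$ be the closure of a two-dimensional leaf, and suppose that $W\cap D_0$ is finite. Choose an irreducible Poisson subvariety $Y'\subset W$, not contained in $D_0$, of least possible dimension. By minimality, its singular locus lies in $\Sigma'=Y'\cap D_0$, and every leaf in $Y'\setminus\Sigma'$ is dense in $Y'$.

Give an ample line bundle on $X$ a metric with holomorphic frames of unit length near $\Sigma'$, and let $\kappa$ be its Chern form. Since $H^2(X,\cO_X)=0$, we have $Q(\kappa)=\db\gamma$ on $X$. Near each point of $\Sigma'$ the form $\gamma$ is $\db$-closed, hence equal to $\db g$ for a function $g$. Subtracting $\db(\chi g)$, with $\chi$ a cut-off function, makes $\gamma$ vanish near $\Sigma'$. Now pull everything back to the normalization $Y$ of $Y'$, and take a power of the line bundle.
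\end{proof}

\section{Passing to the leaves}

We now show that test varieties do not exist. We exclude, in turn, four ways in which the tangent bundle of the leaves could behave.

\subsection{Foliations and stable sheaves}

Fix a test variety $Y$ of dimension $n$, and let $F\subset T_{Y^0}$ be the tangent bundle of the leaves. The form $\Omega$ trivializes $\det F$ and identifies $F^*$ with $F$. Algebraic vector bundles on $Y^0$ are identified with their reflexive extensions to $Y$. Degree and stability refer to $L$.

The letter $H$ denotes a general member of some $|mL|$. It is a projective manifold contained in $Y^0$. The Poincar\'e--Lelong formula reads
\begin{equation}\label{PL}
m\kappa-[H]=\db u_H,
\end{equation}
where $u_H$ is a constant multiple of $\partial\log|s|^2$ and $s$ defines $H$. For every reflexive sheaf $\cG$ on $Y$, the Enriques--Severi--Zariski lemma gives
\begin{equation}\label{ESZ}
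H^1(Y,\cG\otimes L^{-m})=0\quad\text{for } m\gg0 .
\end{equation}

\begin{lemma}\label{noform}
Every holomorphic 2-form $\eta$ on $Y^0$ satisfies $\langle\sigma,\eta\rangle=0$. In particular $n\ge3$.
\end{lemma}

\begin{proof}
The function $\langle\sigma,\eta\rangle$ extends to the normal variety $Y$, so it is constant. By (B3), the left side of (\ref{twist}) is the differential of a compactly supported $(n,n-1)$-form. Integration shows that the constant is zero. If $n=2$, the choice $\eta=\Omega$ is a contradiction.
\end{proof}

Besides textbook facts, we use the following four results.

\begin{enumerate}
\item[(R1)] Let $M$ be the tangent line bundle of a foliation by curves on a projective manifold. If $M^{-1}$ is not pseudoeffective, the leaves are algebraic \cite{BM,BDPP,CP}.

\item[(R2)] Let $E$ be a stable reflexive sheaf of degree zero on a normal projective variety. It has a reductive holonomy group, acting on a general fibre. The reflexive tensor powers of $E$ are polystable, and their direct summands correspond to invariant subspaces. After a finite cover, \'etale in codimension one, the holonomy group is connected \cite[Theorem 1 and Lemma 40]{BK}.

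\item[(R3)] Let $E$ be a reflexive sheaf of degree zero on a normal projective variety of dimension $n$ that is smooth in codimension two. Assume that all its reflexive symmetric powers are stable. Assume also that for every $c>0$ there are positive integers $i>cj$ with $H^0(\Sym^{[i]}E\otimes L^j)\ne0$. Then $c_2(E)\cdot L^{n-2}=0$ \cite[Theorem 1.1]{HP}.

\item[(R4)] A stable reflexive sheaf on a normal projective variety restricts to a stable sheaf on general hypersurfaces of suitable, arbitrarily large degree (Mehta--Ramanathan; see \cite{BK,La}). On a projective manifold of dimension $d\ge 2$, a stable bundle with trivial determinant and $c_2\cdot L^{d-2}=0$ is unitary flat \cite{UY}.
\end{enumerate}

\subsection{Ruling out algebraic curves}

\begin{proposition}\label{nocurves}
The foliation $F$ contains no foliation by curves with algebraic leaves.
\end{proposition}

\begin{proof}
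Suppose that it does. Let $B$ be the normalization of the closure, in the Chow variety of $Y$, of the family of general leaves of this subfoliation. Let $U$ be the normalization of the universal cycle, with its maps
\[ f:U\to B,\qquad \epsilon:U\to Y . \]
The map $\epsilon$ is birational. The fibres of $f$ are curves, on each of which $\epsilon$ is finite. The general fibre is irreducible and tangent to $F$, so $F$ is the preimage of a foliation by curves $F'$ on $B$ (see \cite[Lemmas 3.2 and 6.7]{AD}). Let $B^0$ be the open set where $B$ is smooth and $F'$ is regular. Its complement has codimension at least two.

We use the following local description. Let $\Delta\subset U$ be a prime divisor meeting $\epsilon^{-1}(Y^0)$, and let $u$ be a general point of it. Near $\epsilon(u)$, choose a submersion $g$ to $\mathbb{C}^{n-2}$ whose fibres are the plaques of $F$. If $\Delta$ lies over a divisor $D\subset B$, choose coordinates $b$ near $f(u)$ with $D=\{b_1=0\}$. Then there are coordinates $z$ near $u$ in which
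\begin{equation}\label{normalform}
\Delta=\{z_1=0\},\qquad f(z)=(z_1^l,z_2,\dots,z_{n-1}).
\end{equation}

\smallskip
\emph{Step 1: no prime divisor $D\subset B$ is invariant under $F'$.}
Otherwise we may take $F'=\langle\partial/\partial b_2\rangle$ in (\ref{normalform}). Let $\Delta$ be any component of $f^{-1}(D)$ dominating $D$. Then $g\circ\epsilon$ is independent of $z_2$ and $z_n$. So $\epsilon$ maps each $(z_2,z_n)$-surface in $\Delta$ into a plaque.

The image cannot contain an open subset of the plaque, since the proper subvariety $\epsilon(\Delta)$ would then contain a leaf, contrary to (B2). Thus the image is a curve. Consequently no component of the cycle over $b$ moves when $b$ travels along a general leaf of $F'$ in $D$. This contradicts the finiteness of the map from $B$ to the Chow variety.

\smallskip
\emph{Step 2: $\epsilon$ is an isomorphism over $Y^0$.}
Otherwise, since $Y^0$ is smooth, $\epsilon$ contracts a prime divisor $\Delta$ meeting $\epsilon^{-1}(Y^0)$.

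If $\Delta$ lies over a divisor $D$, then by Step 1 we may take $F'=\langle\partial/\partial b_1\rangle$ in (\ref{normalform}). If $\Delta$ dominates $B$, we may take $f(z)=(z_1,\dots,z_{n-1})$, $\Delta=\{z_n=0\}$ and again $F'=\langle\partial/\partial b_1\rangle$. In both cases
\[ g\circ\epsilon=\psi(z_2,\dots,z_{n-1}) \]
for a holomorphic map $\psi$. Near $u$ and away from $\Delta$, the map $\epsilon$ is a local isomorphism, so $g\circ\epsilon$ is a submersion there. As $\psi$ depends on neither $z_1$ nor $z_n$, it is a local biholomorphism.

Take an algebraic curve $T\subset\Delta$ through $u$ that is contracted by $\epsilon$. Near $u$, the coordinates $z_2,\dots,z_{n-1}$ are constant on $T$. In the first case $T$ lies in a fibre of $f$, on which $\epsilon$ is finite, which is absurd. In the second case $f(T)$ is an algebraic leaf of $F'$ through a general point. Its preimage gives an algebraic leaf of $F$, contrary to (B2) and $n\ge3$.

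We thus have a morphism $p=f\circ\epsilon^{-1}:Y^0\to B$ with fibres of dimension at most one. Let $\lambda$ be the ample line bundle on $B$ given by the Chow embedding. For general $H_1,H_2\in|L|$, the cycle $p_*(H_1\cap H_2)$ is a divisor in $|\lambda|$.

\smallskip
\emph{Step 3: $\lambda$ has a connection along $F'$ over $B^0$.}
By (\ref{PL}),
\[ \kappa^2-[H_1\cap H_2]=\db\bigl(u_{H_1}\wedge\kappa+u_{H_2}\wedge[H_1]\bigr). \]
All terms have compact support in $Y^0$, so they can be pushed forward by $p$. Hence the current $p_*(\kappa^2)$ represents $c_1(\lambda)$ in $H^1(B^0,\Omega^1)$.

Extend $\Omega$ to a smooth $(2,0)$-form $\widetilde\Omega$ on $Y^0$, and put
\[ \beta=\kappa^2+2\,\db(\widetilde\Omega\wedge\gamma). \]
By (\ref{volume}) and (B3), $\beta|_F=0$. Let $\nu$ be a local generator of the determinant of the conormal bundle of $F'$. Then $p^*\nu$ is a section of the determinant of the conormal bundle of $F$, so $\beta\wedge p^*\nu=0$. Therefore $p_*\beta\wedge\nu=0$, which says that $p_*\beta$ restricts to zero on $F'$. We conclude that
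\[ p_*(\kappa^2)|_{F'}=-2\,\db\bigl(p_*(\widetilde\Omega\wedge\gamma)|_{F'}\bigr). \]
So $c_1(\lambda)$ maps to zero in $H^1(B^0,F'^*)$.

\smallskip
It follows that $p^*\lambda$ has a connection along $F$ over $p^{-1}(B^0)$. The complement of this set has codimension at least two, so the connection extends to $Y^0$ by Hartogs' theorem. As $F$ has corank $n-2$, Lemma \ref{bott} gives $(p^*\lambda)^{n-1}\cdot H=0$. But $H\to B$ is surjective and generically finite, and $\lambda$ is ample.
\end{proof}

\subsection{Ruling out vector fields}

\begin{proposition}\label{nofields}
One has $H^0(Y^0,F)=0$.
\end{proposition}

\begin{proof}
Points of $\Sigma$ at which $Y$ is smooth and $\sigma$ extends without a zero can be added to $Y^0$ without affecting (B1)--(B3). So we may assume that $\Sigma$ consists of the singular points of $Y$ and those of the foliation.

Let $v$ be a nonzero section of $F$. It extends to a vector field on $Y$. Let $\Gamma\subset\mathrm{Aut}^0(Y)$ be the Zariski closure of its flow. This is a connected commutative algebraic group. It preserves $F$, and hence fixes each point of $\Sigma$.

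For $w$ in the Lie algebra of $\Gamma$, the image of $w$ in $T_{Y^0}/F$ is parallel for the Bott connection. Its zero set is therefore an algebraic union of leaves. By (B2), if $w$ vanishes at one point of $Y^0$, it is everywhere tangent to $F$. Proposition \ref{nocurves} now yields:
\begin{quote}
$(*)$ no one-dimensional connected algebraic subgroup of $\Gamma$ has a fixed point in $Y^0$.
\end{quote}

Suppose that $\Sigma\neq\emptyset$. Then $\Gamma$ acts faithfully with a fixed point, so it is affine. If $\dim\Gamma=1$, its orbits contradict Proposition \ref{nocurves}. If $\dim\Gamma\ge2$, Borel's fixed point theorem, applied to a Hilbert scheme, gives a $\Gamma$-invariant curve. A general point of this curve lies in $Y^0$ and has a stabilizer of positive dimension, contrary to $(*)$.

Hence $\Sigma=\emptyset$. By Borel's theorem and $(*)$, the group $\Gamma$ has no connected affine subgroup of positive dimension, so it is an abelian variety. By the Nishi--Matsumura theorem \cite{Mat}, $\Gamma\to\mathrm{Alb}(Y)$ has finite kernel. So $\theta(v)=1$ for some holomorphic 1-form $\theta$.

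Now $F=\cO v\oplus(F\cap\ker\theta)$, and the second summand is trivial because $\det F$ is. Thus $F$ has a global frame $v_1,v_2$. The argument above applies to every nonzero section of $F$, so $H^0(F)$ injects into $H^0(\Omega^1)^*$. Choose holomorphic 1-forms with $\theta_i(v_j)=\delta_{ij}$. Then $\eta=\theta_1\wedge\theta_2$ contradicts Lemma \ref{noform}.
\end{proof}

\subsection{Ruling out instability}

\begin{proposition}\label{stable}
The sheaf $F$ is stable.
\end{proposition}

\begin{proof}
Otherwise $F$ has a saturated subsheaf $M$ of rank one and degree at least zero. It is a line bundle on $Y^0$ and defines a foliation by curves. Let $\widetilde Y\to Y$ be a resolution that is an isomorphism over $Y^0$. By Proposition \ref{nocurves} and (R1), the canonical bundle of the induced foliation on $\widetilde Y$ is pseudoeffective. So $M^{-1}|_H$ is pseudoeffective for very general $H$. Its degree is at most zero, hence it is numerically trivial.

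Every holomorphic 1-form on $\widetilde Y$ restricts to a section of $F^*\cong F$, and this section is zero by Proposition \ref{nofields}. So the leaves lie in the fibres of the Albanese map, and (B2) forces $H^1(\widetilde Y,\cO)=0$. Since $n\ge3$, Kawamata--Viehweg vanishing gives $H^2(\widetilde Y,\cO(-H))=0$. Therefore $H^1(H,\cO)=0$, and $M^k|_H$ is trivial for some $k>0$.

Let $\cG$ be the reflexive extension of $M^k$. For $j\ge1$, Kodaira vanishing gives $H^1(H,\cG(-jH)|_H)=0$. Hence the map
\[ H^1(Y,\cG(-(j+1)H))\longrightarrow H^1(Y,\cG(-jH)) \]
is surjective. By (\ref{ESZ}) and descending induction, $H^1(Y,\cG(-H))=0$. So a trivializing section of $M^k|_H$ extends to $Y$. Its zero divisor misses the ample divisor $H$, and is therefore empty.

Thus $M$ is a torsion line bundle on $Y^0$, and it becomes trivial on a cover of $Y$. On that cover $F$ has a nonzero section, contrary to Proposition \ref{nofields}.
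\end{proof}

\subsection{Ruling out stability}

By Propositions \ref{reduction} and \ref{stable}, the next statement completes the proof of Theorem \ref{main}.

\begin{proposition}
There is no test variety on all of whose covers $F$ is stable.
\end{proposition}

\begin{proof}
Let $Y$ be such a variety. By (R2) and the purity of the branch locus, we may pass to a cover on which the holonomy group of $F$ is connected. This group is a connected reductive subgroup of $SL_2$ acting irreducibly, so it is $SL_2$. Hence all symmetric powers of $F$ are stable.

\smallskip
\emph{Step 1: $c_2(F)\cdot L^{n-2}=0$.}
We check the last hypothesis of (R3) by the counting argument of Bost and Druel \cite{Bost,Dr}. Consider the local holonomy groupoid of $F$, that is, the germ along the diagonal of the manifold of pairs $(x,y)\in Y^0\times Y^0$ lying in a common plaque. The normal bundle of the diagonal in it is $F$.

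By (B2), a nonzero section of $L^j\boxtimes L^j$ does not vanish identically on this germ. Filtering by the order of vanishing along the diagonal gives
\begin{equation}\label{count}
h^0(Y,L^j)^2\le\sum_{i\ge0}h^0(Y^0,\Sym^iF^*\otimes L^{2j}).
\end{equation}
Choose an injection of sheaves $F^*\to L^{a}\oplus L^{a}$. The $i$-th term on the right is then at most $(i+1)\,h^0(Y,L^{ai+2j})$. For fixed $c$, the terms with $i\le 2cj$ therefore add up to $O(j^{n+2})$. The left side of (\ref{count}) grows like $j^{2n}$, and $2n>n+2$. So for large $j$ some term with $i>2cj$ is nonzero. As $F^*\cong F$ and $Y$ has isolated singularities, (R3) applies.

\smallskip
By (R4), we can now choose $H\in|mL|$ such that $F|_H$ is unitary flat. We take $m$ so large that (\ref{ESZ}) holds for $F^*$ and for $\Omega^1\otimes F$. Let $e=\kappa|_F$. It is a compactly supported, $\db$-closed $(0,1)$-form with values in $F^*$.

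\smallskip
\emph{Step 2: the class of $e$ in $H^1(H,F^*)$ is nonzero.}
Up to a nonzero factor, this class is the restriction of the class in $H^1(Y,F^*)$ of the cocycle $d\log g_{ij}|_F$, where the $g_{ij}$ are the transition functions of $L$ on $Y$. By (\ref{ESZ}), restriction to $H$ is injective on $H^1(Y,F^*)$. If the class vanished, $L$ would have a connection along $F$, and Lemma \ref{bott} would give $L^{n-1}\cdot H=0$.

\smallskip
\emph{Step 3: the bundle $F$ is a direct summand of $T_{Y^0}$.}
Use the flat metric to identify $\overline F$ with $F^*$ over $H$. By Hodge theory, $e|_H$ is cohomologous to $\overline{\varphi_H}$ for some nonzero $\varphi_H\in H^0(H,\Omega^1_H\otimes F)$.

Kodaira--Nakano vanishing gives $H^1(H,F(-H)|_H)=0$, so $\varphi_H$ lifts to a section of $(\Omega^1_{Y^0}\otimes F)|_H$. By (\ref{ESZ}), this section extends to a holomorphic map
\[ \varphi:T_{Y^0}\longrightarrow F . \]
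Since $F$ is stable, $\varphi|_F=t\cdot\mathrm{id}$ for a constant $t$. We claim that $t\ne0$.

In a local frame $v_1,v_2$ of $F$, write $\varphi=\sum\varphi^a\otimes v_a$, and put $\varphi\wedge e=\sum\varphi^a\wedge i_{v_a}\kappa$. This is a globally defined, $\db$-closed $(1,1)$-form with compact support. Contracting the identities $\varphi^a\wedge\kappa^n=0$ with $v_a$ and summing gives
\[ 2t\,\kappa^n=n\,\varphi\wedge e\wedge\kappa^{n-1}. \]
Let $\kappa_0$ be a K\"ahler form on $H$ in the class of $\kappa$. By (\ref{PL}) and Stokes' theorem,
\[ \int_{Y^0}\varphi\wedge e\wedge\kappa^{n-1}
=\frac1m\int_H\varphi\wedge e\wedge\kappa^{n-2}
=\frac1m\int_H\varphi_H\wedge\overline{\varphi_H}\wedge\kappa_0^{n-2}. \]
The last integral is a nonzero multiple of the squared $L^2$ norm of $\varphi_H$. So $t\ne0$.

\smallskip
Finally, $\eta=\Omega(\varphi\,\cdot,\varphi\,\cdot)$ is a holomorphic 2-form on $Y^0$ with $\langle\sigma,\eta\rangle=t^2\ne0$. This contradicts Lemma \ref{noform}.
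\end{proof}

\subsection{Some closing remarks}

\begin{remark}
The hypothesis $H^2(X,\cO_X)=0$ was used only to make the twist of one ample class $\db$-exact. So Theorem \ref{main} holds whenever some ample class has this property. It applies, for instance, to all rationally connected projective manifolds. A symplectic K3 surface shows that some hypothesis is needed.
\end{remark}

\begin{remark}
On the symplectic groupoid of $(X,\sigma)$, the closed multiplicative form $\mathsf{t}^*\kappa-\mathsf{s}^*\kappa$ has twist $\mathsf{t}^*Q(\kappa)-\mathsf{s}^*Q(\kappa)$. This is the shape of the equation defining a Hitchin groupoid in \cite{Cr}. We needed only the leaves and the local holonomy groupoid, so no integrability assumption enters.
\end{remark}

\begin{remark}
In every dimension, Theorem \ref{main} shows that Bondal's bound for $D_2$ implies the bound for $D_0$. For Fano eightfolds, this and Proposition \ref{top} leave only the bound for $D_2$ undecided. Our argument does not reach that case. It uses rank two in (\ref{volume}), in the finiteness of $\Sigma$, and in the fact that $SL_2$ has no proper connected reductive subgroup acting irreducibly.
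\end{remark}

\end{document}
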